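# Asymptotics of maximum likelihood in transformation models without truncation of the response

Claude

*Autonomous unpublished manuscript*

**Abstract.** The nonparametric maximum likelihood estimator in the linear transformation model, or cumulative probability model, is shown to be asymptotically normal and efficient when it is computed from unmodified continuous responses. Earlier theory for general links requires the tails to be censored, so that the transformation is bounded. Here the estimated transformation converges weakly on the whole line, in a weighted supremum norm whose range of exponents cannot be enlarged. Limit laws for conditional distribution functions and conditional means follow, and the usual Wald and likelihood ratio procedures for the regression parameter are valid. Covariates may be unbounded. The conditions hold for the logit, probit and both extreme-value links.

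## 1. Introduction

Linear regression often becomes plausible only after the response has been transformed. The linear transformation model leaves the choice of transformation to the data. It states that

$$
\Pr(Y\le y\mid X)=G\{A_0(y)-\beta_0^\top X\}, \tag{1.1}
$$

where $G$ is a known distribution function, $\beta_0\in\mathbb R^d$, and $A_0$ is an unknown increasing bijection from an open interval onto $\mathbb R$. A common way to fit it is ordinal regression with one category per observation; see Liu *et al.* [10] and, for a recent application, Wu, Li and Shepherd [18].

The information bound for $\beta_0$ is described in Bickel *et al.* [4], Section 4.7, and rank methods were studied by Cuzick [8] and Bickel and Ritov [5]. The proportional hazards model has a special structure that gives direct access to likelihood estimators (Andersen and Gill [1], Bailey [2]). For other links, Murphy, Rossini and van der Vaart [13] and Zeng and Lin [19] proved efficiency of maximum likelihood for survival data censored at a finite horizon.

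The closest work is that of Li, Tian, Zeng and Shepherd [9]. They obtain asymptotic normality and efficiency of the ordinal regression estimator for bounded covariates, after all responses outside a fixed interval have been merged into two categories. This leaves open the behavior of the estimator computed from the original data. The obstacle is visible in the simplest case.

**Example 1.1 (No covariates).** Let $G$ be logistic and let there be no covariates. The estimator of $A_0$ is $G^{-1}\circ F_n$, with $F_n$ the empirical version of the distribution function $F$ of $Y$. Its asymptotic variance, $1/\{F(1-F)\}$, is unbounded. At the smallest observation, its error converges in law to minus the logarithm of a standard exponential variable. The estimator is thus not uniformly consistent on the range of the data, and the likelihood equations cannot be linearized in the supremum norm.

This paper settles the problem for smooth log-concave error densities. Take $n$ independent copies of $(X,Y)$, labelled so that $Y_1<\dots<Y_n$. For $-\infty=\alpha_0<\alpha_1<\dots<\alpha_n=\infty$, put

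$$
\ell_n(\alpha,\beta)=\sum_{k=1}^n\log p_k,\qquad p_k=G(\alpha_k-\beta^\top X_k)-G(\alpha_{k-1}-\beta^\top X_k). \tag{1.2}
$$

The estimator is the maximizer $(\hat\alpha,\hat\beta)$, with $\hat A(y)=\hat\alpha_{nF_n(y)}$. There is no trimming, penalty or constraint on the parameters.

The plan of the proof is taken from the analysis of the empirical copula process by Segers [16]. There, derivatives may misbehave near the boundary of the domain because the fluctuations they multiply are small. A boundary strip is handled by a bound on those fluctuations alone. Linearization is needed only in the interior, where growth conditions on the derivatives are played off against weighted bounds on the empirical process; see also Berghaus, Bücher and Volgushev [3].

In the present problem the strip is the set where the density of $A_0(Y)$ is small. Since $\hat A$ is defined implicitly, no weighted bound is available in advance, and the main task is to prove one. It rests on the fact that each $p_k$ is at most one, which limits what the observations in the strip can add to the likelihood.

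Section 2 sets up the likelihood equations and the efficient score. Section 3 contains the main result and its consequence for conditional distributions. The two estimates on which it depends are proved in Section 4, where the Wald and likelihood ratio procedures are also justified. Section 5 treats examples, and the Appendix supplies two maximal inequalities.

## 2. Preliminaries

The function (1.2) involves the responses only through their order. We may therefore replace $Y$ by $A_0(Y)$ and assume that

$$
Y=\beta_0^\top X+e,\qquad e\sim G\ \text{ independent of } X.
$$

Statements about $\hat A(t)-t$ carry over to the original scale through $t=A_0(y)$.

**Condition 2.1.** The density of $G$ is $g=\exp(-V)$, where $V$ is three times continuously differentiable on $\mathbb R$, $V''>0$ and $V'(0)=0$. With $W=1+V-V(0)$, there is a constant $K$ such that $|V'|+|V''|+|V'''|\le KW$.

**Condition 2.2.** All moments of $X$ are finite, and its covariance matrix is non-singular.

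Both conditions are assumed throughout. Placing the mode at zero is no restriction, since a shift is absorbed by $A_0$. We write $\psi=V'$ and $e_k=Y_k-\beta_0^\top X_k$. The law of $(X,Y)$ is $P$ and the empirical measure is $P_n$. Positive constants $c,C$ may change from line to line, and $\varepsilon$ ranges over $(0,1)$.

*Tail bounds.* Condition 2.1 gives

$$
W(t+s)\le \exp(K|s|)\,W(t). \tag{2.1}
$$

By convexity of $V$, we have $g(t+s)g(0)\le g(t)g(s)$ for $s,t\ge0$. Hence

$$
1-G(t)\le \frac{g(t)}{g(0)},\qquad g(t)\int_0^t\frac{ds}{g(s)}\le\frac1{g(0)},\qquad t\ge0, \tag{2.2}
$$

and symmetrically for $t\le0$. The tails of $g$ are at most exponential, so $E\exp\{W(e)/2\}<\infty$. By Jensen's inequality, for every interval $J$,

$$
E[W(e)\mid e\in J]\le 2\log\{C/\Pr(e\in J)\}. \tag{2.3}
$$

Let $f(y)=E\,g(y-\beta_0^\top X)$ be the density of $Y$. It is positive and bounded. Call a function of $y$ *tame* if its absolute value is at most $C_\varepsilon f^{-\varepsilon}$ for every $\varepsilon$.

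If $Z$ is bounded by a polynomial in $|X|$ and $W(e)$, then $f(y)E[|Z|^p\mid Y=y]$ is bounded for every $p$, because $W^jg$ is bounded for every $j$. So $E[Z\mid Y=y]$ is tame. Put

$$
m(y)=f(y)E[\psi'(e)\mid Y=y],\qquad \mu(y)=f(y)E[X\psi'(e)\mid Y=y].
$$

Differentiation under the expectation shows that $f'/f=-E[\psi(e)\mid Y=\cdot\,]$, and that $f',f'',m,m',\mu,\mu'$ are all tame after division by $f$. In particular $f^\varepsilon$ is Lipschitz, so that

$$
\tfrac12\le \frac{f(y')}{f(y)}\le2\quad\text{if } |y'-y|\le c_\varepsilon f(y)^\varepsilon,\qquad\quad \min(F,1-F)\ge c_\varepsilon f^{1+\varepsilon}. \tag{2.4}
$$

As $Y$ has all moments, $\int f^\varepsilon<\infty$ by Hölder's inequality. Therefore

$$
\Pr\{f(Y)\le\delta\}\le C_\varepsilon\delta^{1-\varepsilon},\qquad \operatorname{Leb}\{f\ge\delta\}\le C_\varepsilon\delta^{-\varepsilon}, \tag{2.5}
$$

and tame functions of $Y$ have all moments.

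"With high probability" means with probability tending to one. We write $\xi_n\prec a_n$, or $\xi_n=O_\prec(a_n)$, if for every $\varepsilon$ we have $|\xi_n|\le n^\varepsilon a_n$ with high probability. When further indices are present, the inequality is to hold for all of them simultaneously. For instance,

$$
\max_k\{|X_k|+|Y_k|+W(e_k)\}\prec1. \tag{2.6}
$$

By (2.4) and (2.5), with high probability $\min_kf(Y_k)\ge n^{-2}$ and, for fixed $\eta>0$, the set $\{f\ge n^{-1+\eta}\}$ lies in $(Y_1,Y_n)$.

*The likelihood equations.* Write $g_k(y)=g(y-\beta^\top X_k)$, and similarly $V_k$ and $\psi_k$. Let $\nu_k$ be the probability measure with density $g_k/p_k$ on $(\alpha_{k-1},\alpha_k]$. Minus the second derivative of $\ell_n$ in the direction $(u,a)\in\mathbb R^{n-1}\times\mathbb R^d$ equals

$$
\min_v\ \sum_{k=1}^n\nu_k\{v'^2+\psi_k'\,(v-a^\top X_k)^2\}, \tag{2.7}
$$

the minimum being over bounded, locally Lipschitz $v$ with $v(\alpha_k)=u_k$ for $1\le k<n$.

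To see this, put $z=v-a^\top X_k$ and let brackets denote increments over $(\alpha_{k-1},\alpha_k)$. Minus the second derivative of $\log p_k$ is

$$
\frac{[g_kz]^2}{p_k^2}+\frac{[\psi_kg_kz^2]}{p_k}=\nu_k(z'^2+\psi_k'z^2)-\operatorname{var}_{\nu_k}(z'-\psi_kz).
$$

The variance is zero when $g_kz$ is an affine function of $G(\cdot-\beta^\top X_k)$. Such a function can be matched to the prescribed values at finite endpoints and to zero at an infinite one, and $z$ is then bounded by (2.2).

Formula (2.7) is a form of the missing information principle (Louis [11]). It recovers the concavity of $\ell_n$, due to Burridge [6] and Pratt [15]. It also shows that the Hessian is negative definite in $\alpha$, and in $(\alpha,\beta)$ as soon as the $X_k$ do not lie in an affine hyperplane.

For fixed $\beta$, the function $\ell_n$ tends to $-\infty$ when two thresholds meet or one escapes to infinity. So there is a unique maximizer $\alpha(\beta)$. From now on, $\alpha_k$, $p_k$ and $\nu_k$ refer to this maximizer. Put

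$$
A_\beta(t)=\alpha_{nF_n(t)},\qquad \mathrm{pl}(\beta)=\ell_n\{\alpha(\beta),\beta\},\qquad \hat P=\frac1n\sum_{k=1}^n\delta_{X_k}\otimes\nu_k .
$$

The profile log-likelihood $\mathrm{pl}$ is concave and twice continuously differentiable. The equations $\partial\ell_n/\partial\alpha_k=0$ read

$$
w_k:=\frac{g_k(\alpha_k)}{p_k}=\frac{g_{k+1}(\alpha_k)}{p_{k+1}},\qquad\text{whence}\qquad \nu_k(\psi_k)=w_{k-1}-w_k, \tag{2.8}
$$

with $w_0=w_n=0$.

Let $\hat F$ and $\hat f$ be the distribution function and density of $y$ under $\hat P$, and let $\psi_\beta(x,y)=\psi(y-\beta^\top x)$. Integrating $(g_kv)'$ and summing over $k$, we find that for compactly supported Lipschitz $v$,

$$
\hat P(v'-v\psi_\beta)=0,\qquad \hat P(x\psi_\beta)=n^{-1}\nabla\mathrm{pl}(\beta). \tag{2.9}
$$

Also, by (2.8) and the definition of $A_\beta$,

$$
\hat f(t)=-\hat P(\psi_\beta\mathbf 1\{y\le t\}),\qquad \hat F\{A_\beta(t)\}=F_n(t). \tag{2.10}
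$$

*The efficient score.* Let $\mathcal H$ be the Hilbert space of locally absolutely continuous functions with $\|v\|^2=\int(fv'^2+mv^2)<\infty$. It contains the constants. Truncation, cut-off and mollification show that $C_c^\infty$ is dense in it.

For $v\in C_c^\infty$, the submodel $A(y)=y+sv(y)$ has score $Tv=v'(Y)-v(Y)\psi(e)$. The score for $\beta$ is $X\psi(e)$. Integration by parts given $X$ yields

$$
E\,Tv=0,\qquad E(Tv)^2=\|v\|^2,\qquad E[X\psi(e)\,Tv]=-\int\mu v,
$$

and these identities extend to $\mathcal H$ by continuity. By the Riesz theorem, there are $\Gamma_t\in\mathcal H$ and $q\in\mathcal H^d$ such that

$$
\langle\Gamma_t,v\rangle=v(t),\qquad \langle q,v\rangle=\int\mu v,\qquad v\in\mathcal H.
$$

Thus $(fq')'=mq-\mu$. Likewise $(f\Gamma_t')'=m\Gamma_t$ away from $t$, while $\Gamma_t'$ jumps by $-1/f(t)$ at $t$. We take $\Gamma_t'$ to be left-continuous.

The vector $S=X\psi(e)+Tq$ is orthogonal to $T\mathcal H$, so it is the efficient score; compare [4]. Since $E\psi(e)^2=E\psi'(e)$, the efficient information is

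$$
\mathcal I=E\,SS^\top=E[\{X-q(Y)\}X^\top\psi'(e)].
$$

Completing the square gives

$$
a^\top\mathcal Ia=\min_{v\in\mathcal H}E[v'(Y)^2+\psi'(e)\{v(Y)-a^\top X\}^2], \tag{2.11}
$$

with minimizer $a^\top q$. The minimum can vanish only if $a^\top X$ is constant, so $\mathcal I$ is positive definite.

**Lemma 2.3.** *The functions $q,q',q'',q'''$ are tame. Moreover, for $0\le j\le3$, every $\varepsilon$ and all $y\ne t$,*

$$
|\Gamma_t^{(j)}(y)|\le \frac{C_\varepsilon f(y)^{-\varepsilon}}{\max\{f(t),f(y)\}}.
$$

*Proof.* Let $s\in\mathbb R$. Bound $v(s)^2$ by the Sobolev inequality on $[s-1,s+1]$, and $\{v(t)-v(s)\}^2$ by the Cauchy–Schwarz inequality and (2.2). This gives

$$
g(t-s)v(t)^2\le C\int\{v'(y)^2+\psi'(y-s)v(y)^2\}g(y-s)\,dy.
$$

Averaging over $s=\beta_0^\top X$ yields $f(t)v(t)^2\le C\|v\|^2$. Hence $\Gamma_t(t)=\|\Gamma_t\|^2\le C/f(t)$.

The function $\Gamma_t$ is the unique minimizer of $\|v\|^2/2-v(t)$, and truncating it to $[0,\Gamma_t(t)]$ does not increase this criterion. So $0\le\Gamma_t\le\Gamma_t(t)$. Since $\Gamma_t(y)=\Gamma_y(t)$, the case $j=0$ follows.

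Next, $q(y)=E[X\psi'(e)\Gamma_y(Y)]$ and $E[\psi'(e)\Gamma_y(Y)]=\langle1,\Gamma_y\rangle=1$. Jensen's inequality gives $|q(y)|^p\le C_p/f(y)$ for every $p\ge1$, so $q$ is tame.

For the first derivatives, take an interval of length $c_\varepsilon f(y)^\varepsilon$ with endpoint $y$, on the side away from $t$. By the mean value theorem and (2.4), the required bound holds at some point of this interval. Integrating the differential equation carries it to $y$. The second and third derivatives are then read off from the equation, whose coefficients are tame and have tame derivatives. ∎

## 3. Weak convergence

Fix $\gamma\in(1/2,1]$. Define $\mathbb A_n(t)=\sqrt n\,f(t)^\gamma\{\hat A(t)-t\}$ for $t\in[Y_1,Y_n)$. Elsewhere $\hat A$ is infinite and we put $\mathbb A_n(t)=0$. The approximating process is

$$
\tilde{\mathbb A}_n(t)=\sqrt n\,f(t)^\gamma\,P_n\{T\Gamma_t+q(t)^\top\mathcal I^{-1}S\},\qquad t\in\mathbb R.
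$$

Let $N\sim N_d(0,\mathcal I^{-1})$, and let $\mathbb G$ be an independent centered Gaussian process with covariance function $\Gamma_s(t)$. Put $\mathbb A(t)=f(t)^\gamma\{\mathbb G(t)+q(t)^\top N\}$. The arrow $\rightsquigarrow$ denotes weak convergence as in van der Vaart and Wellner [17].

**Proposition 3.1.** *Under Conditions 2.1 and 2.2, with high probability $\ell_n$ has a unique maximizer, and*

$$
\hat\beta-\beta_0=\mathcal I^{-1}P_nS+O_\prec(n^{-2/3}),\qquad \sup_{t\in\mathbb R}|\mathbb A_n(t)-\tilde{\mathbb A}_n(t)|\xrightarrow{p}0.
$$

*In particular $\hat\beta$ is semiparametrically efficient, and in $\mathbb R^d\times\ell^\infty(\mathbb R)$,*

$$
\big(\sqrt n(\hat\beta-\beta_0),\ \mathbb A_n\big)\rightsquigarrow(N,\mathbb A).
$$

*Proof.* Let $\Theta_n$ be the closed ball of radius $n^{-1/2}\log n$ around $\beta_0$. By Proposition 4.2 below, with high probability $(\beta-\beta_0)^\top\nabla\mathrm{pl}(\beta)<0$ on its boundary. So $\mathrm{pl}$ has a stationary point inside. By strict concavity, this point gives the unique global maximizer of $\ell_n$. The expansion of $\hat\beta$ follows from (4.6).

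We next show that $\{f(t)^\gamma T\Gamma_t:t\in\mathbb R\}$ is a Donsker class. On either side of $t$, the function $\Gamma_t$ agrees with an element of the two-dimensional solution space of $(fv')'=mv$. The subgraphs are thus obtained, by two intersections and one union, from half-lines in $y$ and subgraphs of a finite-dimensional space. They form a VC class ([17], Lemmas 2.6.15 and 2.6.17).

By Lemma 2.3, an envelope is $C_\varepsilon f(Y)^{\gamma-1-\varepsilon}\{1+|\psi(e)|\}$. Its second moment is at most $C\int f^{2\gamma-1-3\varepsilon}$, which is finite for small $\varepsilon$. The map $t\mapsto\Gamma_t$ is continuous into $\mathcal H$, so $T\Gamma_t$ is pointwise right-continuous in $t$ and the class is suitably measurable. It is therefore Donsker ([17], Theorems 2.5.2 and 2.6.7). Since $f^\gamma q$ is bounded, $(\sqrt n\,\mathcal I^{-1}P_nS,\tilde{\mathbb A}_n)\rightsquigarrow(N,\mathbb A)$.

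It remains to compare the two processes. Where $f(t)\ge n^{-1/4}$, equation (4.7) and the expansion of $\hat\beta$ give

$$
|\mathbb A_n(t)-\tilde{\mathbb A}_n(t)|\prec n^{1/2}f(t)^{\gamma-1}n^{-2/3}\le n^{-1/24}.
$$

In the strip $f(t)<n^{-1/4}$, each process is negligible on its own. Indeed, Proposition 4.1 gives $\mathbb A_n(t)\prec f(t)^{\gamma-1/2}\le n^{-(\gamma-1/2)/4}$. Further, $f^\gamma q$ tends to zero uniformly on the strip, and the variance of $f(t)^\gamma T\Gamma_t$ is at most $Cf(t)^{2\gamma-1}$. Asymptotic equicontinuity, with the zero function added to the class, shows that the supremum of $|\tilde{\mathbb A}_n|$ over the strip tends to zero in probability. ∎

The conditional distribution function $F(t\mid x)=G(t-\beta_0^\top x)$ is estimated by $F_n(t\mid x)=G\{\hat A(t)-\hat\beta^\top x\}$, which is defined for all $t$.

**Proposition 3.2.** *Assume Conditions 2.1 and 2.2. Let $\mathcal X$ be a compact subset of the convex hull of the support of $X$, let $0\le\omega<1/2$, and put $\varpi=F(1-F)$. In $\ell^\infty(\mathbb R\times\mathcal X)$,*

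$$
\frac{\sqrt n\,\{F_n(t\mid x)-F(t\mid x)\}}{\varpi(t)^\omega}\rightsquigarrow\frac{g(t-\beta_0^\top x)}{\varpi(t)^\omega}\,\big[\mathbb G(t)+\{q(t)-x\}^\top N\big].
$$

*Proof.* We first show that

$$
g(t-\beta_0^\top x)\le C_\varepsilon f(t)^{1-\varepsilon},\qquad t\in\mathbb R,\ x\in\mathcal X. \tag{3.1}
$$

For a fixed support point $x$ and $s>0$, restrict the expectation defining $f$ to $|\beta_0^\top(X-x)|\le s$. By (2.1), $f(t)\ge c\,g(t-\beta_0^\top x)^{\exp(Ks)}$, which gives (3.1) at that point.

The values $\beta_0^\top x$, $x\in\mathcal X$, all lie between those at two support points. For $t$ outside the interval so delimited, (3.1) follows by unimodality of $g$. Inside it, $f$ is bounded away from zero.

Choose $\gamma\in(1/2,1-\omega)$, and then $\eta>0$ with $(1-\eta)\gamma>1/2$ and $\eta+\omega<1/2$. By (2.4) and (3.1), the function $r(t,x)=g(t-\beta_0^\top x)\varpi(t)^{-\omega}f(t)^{-\gamma}$ is bounded. In view of Proposition 3.1, it suffices to approximate the process uniformly by

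$$
r(t,x)\{\mathbb A_n(t)-f(t)^\gamma x^\top\sqrt n(\hat\beta-\beta_0)\}. \tag{3.2}
$$

Suppose $f(t)\ge n^{-1+\eta}$. By Proposition 4.1, the two arguments of $G$ differ by $O_\prec(\{nf(t)\}^{-1/2})$. Between them, $|g'|\le C_\varepsilon g^{1-\varepsilon}\prec f(t)$ by (2.4) and (3.1). The Taylor remainder is therefore $O_\prec(n^{-1})$, which becomes $O_\prec(n^{\omega-1/2})$ after scaling.

Where $f(t)<n^{-1+\eta}$, expression (3.2) is uniformly negligible. Consider such $t>0$, the case $t<0$ being symmetric. For large $n$, (2.2) gives

$$
\sqrt n\,\{1-F(t\mid x)\}\varpi(t)^{-\omega}\le C\sqrt n\,f(t)^\gamma\le Cn^{1/2-(1-\eta)\gamma}.
$$

Let $t_n$ be the first positive point at which $f=n^{-1+\eta}$. The previous case shows that $1-F_n(t\mid x)\le1-F_n(t_n\mid x)\prec n^{-1+\eta}$. The left side vanishes for $t\ge Y_n$, and $1/\varpi(t)\prec n$ for $0<t<Y_n$. Its scaled contribution is thus $O_\prec(n^{\eta+\omega-1/2})$. ∎

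Conditional means depend on the tails, so they are out of reach of a theory on compact intervals. Let $\zeta=A_0^{-1}$, so that $\zeta(Y)$ is the response on its original scale. Suppose that $E|\zeta(Y)|^p<\infty$ for some $p>2$. Then $\int\varpi^\omega\,d\zeta<\infty$ for $1/p<\omega<1/2$. By integration by parts and Proposition 3.2, the estimated regression function $\int\zeta(t)F_n(dt\mid x)$ has a Gaussian limit at rate $\sqrt n$ in $\ell^\infty(\mathcal X)$.

## 4. Rates and likelihood expansions

All bounds in this section are uniform in $\beta\in\Theta_n=\{|\beta-\beta_0|\le n^{-1/2}\log n\}$, and we write $b=\beta-\beta_0$. By (2.1) and (2.6), $V_k$ and its first three derivatives are $O_\prec(1)$ within distance one of $Y_k$. This will be used without further mention.

The first result is the weighted bound. Its proof uses the convexity of the negative log-likelihood along monotone displacements, a device due to McCann [12].

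**Proposition 4.1.** *Under Conditions 2.1 and 2.2, uniformly in $t\in[Y_1,Y_n)$,*

$$
|A_\beta(t)-t|\prec\min\big(1,\{nf(t)\}^{-1/2}\big),\qquad \max_k\log(1/p_k)\prec1.
$$

*Proof.* *A crude bound.* Let $L=1+\max_k|\beta^\top X_k|$. On $[L,\infty)$, each $g_k$ decreases and $\psi_k\ge\psi(1)>0$. If $k<n$ and $\alpha_k>L$, then (2.8) gives $w_k=\sum_{j>k}\nu_j(\psi_j)\ge(n-k)\psi(1)$. Hence

$$
\alpha_k-\max(\alpha_{k-1},L)\le\frac{p_k}{g_k(\alpha_k)}\le\frac1{(n-k)\psi(1)}.
$$

Summing yields $\alpha_{n-1}\le L+C\log n$. The lower tail is symmetric, so

$$
\max_{1\le k<n}|\alpha_k|\prec1. \tag{4.1}
$$

*Reference thresholds.* Fix a small $\eta>0$. Within this proof, $\xi_n\preceq a_n$ means that $|\xi_n|\le n^{C\eta}a_n$ with high probability, for an absolute constant $C$. Since $\eta$ is arbitrary, it suffices to prove the claims with $\preceq$ in place of $\prec$.

Partition $\mathbb R$ into bins $(jh,(j+1)h]$ of length $h=n^{-\eta}$. For a bin $J$, put $f_J=\sup_Jf$ and $\lambda_J=F_n(J)/F(J)$. By (2.4), if $f_J\ge n^{-2}$ then $f_J/2\le f\le2f_J$ on $J$ and its two neighbors. With high probability this applies to every occupied bin.

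Call $J$ *good* if $f_J\ge\tau:=n^{-1+2\eta}$. Call $k$ good if $Y_k$ lies in a good bin, and *bad* otherwise. By (2.5), the number of good bins and the number of bad indices are both $\preceq1$. By Lemma A.1, for good bins,

$$
\tfrac12\le\lambda_J\le2,\qquad |\lambda_J-1|\preceq r_J:=(nf_J)^{-1/2}.
$$

The same holds for their neighbors, which are therefore occupied. In particular, the indices $1$ and $n$ are bad.

Cut each occupied bin $J$ into $nF_n(J)$ intervals of equal $F$-mass. Listing all these intervals from left to right gives $I_1,\dots,I_n$, with $I_k$ in the same bin as $Y_k$. Put $f^0=\lambda_Jf$ on $J$, and let $\rho_k$ be the probability measure with density $nf^0$ on $I_k$. For $k<n$, let $\alpha_k^0$ be the right endpoint of $I_k$.

Let $t$ lie in a good bin $J=(t_0,t_0+h]$ and let $k=nF_n(t)$. Then $\alpha_k^0\in\bar J$ and $\lambda_J\{F(\alpha_k^0)-F(t_0)\}=F_n(t)-F_n(t_0)$. Lemma A.1 gives

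$$
|\alpha^0_{nF_n(t)}-t|\preceq r_J. \tag{4.2}
$$

Taking $t=Y_k$ and $t\uparrow Y_k$, we see that for $Y_k\in J$, all points of $I_k$ are at distance $\preceq r_J$ from $Y_k$.

*Comparison of likelihoods.* Let $p_k^0$ be the probabilities in (1.2) at $(\alpha^0,\beta)$. Since $p_k^0\ge\int_{I_k}g_k$, Jensen's inequality gives

$$
-\log p_k^0\le s_k:=\rho_k\{V_k+\log(nf^0)\}.
$$

We have $s_k\preceq1$, because $1/(2h)\le nf^0\le2n/h$ on occupied bins.

For good $k$, define $v$ on $I_k$ by requiring that $y\mapsto y+v(y)$ be the increasing map that carries $\rho_k$ to $\nu_k$. At the endpoints, $v(\alpha_k^0)=\alpha_k-\alpha_k^0$. So $v$ is continuous and piecewise continuously differentiable on the closure $\mathcal U$ of the union of the good bins. By (4.1), and because $v'>-1$,

$$
|v|_J:=\sup_J|v|+\int_J|v'|\preceq1.
$$

The change of variables formula reads $nf^0(y)=g_k\{y+v(y)\}\{1+v'(y)\}/p_k$. Taking logarithms and integrating,

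$$
-\log p_k=s_k+\rho_k(\psi_kv-v')+R_k, \tag{4.3}
$$

where

$$
R_k=\rho_k\{V_k(\cdot+v)-V_k-\psi_kv\}+\rho_k\{v'-\log(1+v')\}.
$$

Both integrands are non-negative. Put $R=n^{-1}\sum_{\rm good}R_k$ and $\Lambda=n^{-1}\sum_{\rm good}\rho_k(\psi_kv-v')$. From $\sum_k\log p_k\ge\sum_k\log p_k^0$ we obtain

$$
R+\frac1n\sum_{\rm bad}\log(1/p_k)\preceq|\Lambda|+n^{-1}. \tag{4.4}
$$

The bad indices, which form the boundary strip, contribute non-negative terms on the left. We now compare both $\Lambda$ and $R$ with $\theta=\max_{J\text{ good}}f_J^{1/2}|v|_J$.

*The term $\Lambda$.* For $t$ in a good bin $J=(t_0,t_0+h]$, put

$$
M_J(t)=\frac1n\sum_k\rho_k(\psi_k\mathbf 1_{(t_0,t]})+f(t)-f(t_0).
$$

Replace the $k$th summand by $\psi(e_k)\mathbf 1\{t_0<Y_k\le t\}$. By (4.2), the error is $\preceq r_J$ for each $Y_k\in J$, except when $Y_k$ is within $n^{C\eta}r_J$ of $t$. By Lemma A.1 there are $\preceq(nf_J)^{1/2}$ exceptions, each with error $\preceq1$.

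The new summands have expectation $f(t_0)-f(t)$, before the observations are ordered. Lemma A.1 thus yields $M_J\preceq(f_J/n)^{1/2}$. The contribution of $J$ to $\Lambda$ equals

$$
\int_Jv\,dM_J+(1-\lambda_J)\int_Jfv'-\int_J(fv)'.
$$

After integration by parts, the first two terms are $\preceq n^{-1/2}\theta$. The third telescopes over adjacent bins. What is left are boundary values on $\partial\,\mathcal U$, where $f\le\tau$ and $v\preceq1$. Hence

$$
|\Lambda|\preceq n^{-1/2}\theta+n^{-1}. \tag{4.5}
$$

*The term $R$.* We claim that $\theta^2\preceq R+n^{-1}$. The convex function $\kappa(z)=z-\log(1+z)$ satisfies $\kappa(z)\ge\kappa(|z|)\ge z^2/(2+2|z|)$. By Jensen's inequality, for a good bin $J$,

$$
R\ge\frac{f_Jh}4\,\kappa\Big(\frac1h\int_J|v'|\Big),\qquad\text{so that}\qquad f_J\Big(\int_J|v'|\Big)^2\preceq R.
$$

It remains to bound $f(y)v(y)^2$ for $y$ in a good bin. If $f(y)\le n^{3\eta}\tau$, this is $\preceq n^{-1}$. Suppose that $f(y)>n^{3\eta}\tau$. We have $\Pr(|\beta_0^\top X|>n^\eta)=o(n^{-1})$, and $O(n^{2\eta})$ bins meet $[-n^\eta,n^\eta]$. So one of these bins, $J_*$, satisfies

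$$
E[g(y-\beta_0^\top X)\mathbf 1\{\beta_0^\top X\in J_*\}]\ge n^{-3\eta}f(y).
$$

By unimodality of $g$, we have $f\ge n^{-3\eta}f(y)>\tau$ on the segment from $y$ to the nearest point of $\bar J_*$. All bins from that of $y$ to $J_*$ inclusive are therefore good, and the variation of $v$ over them is $\preceq\{R/f(y)\}^{1/2}$.

The event $\{\beta_0^\top X\in J_*,\,Y\in J_*\}$ has probability at least $cn^{-4\eta}f(y)\ge cn^{-1+\eta}$. By Chernoff's inequality and a union bound over the bins, with high probability it occurs for at least $cn^{1-4\eta}f(y)$ observations, simultaneously in $y$.

For each of these observations, $|y'-\beta^\top X_k|\le1$ for $y'\in I_k$. As $V''$ is bounded below on $[-2,2]$, the first integrand in $R_k$ is then at least $c\min(v^2,|v|)$. Since $v\preceq1$, it follows that $f(y)\inf_{J_*}v^2\preceq R$. Together with the bound on the variation, this gives $f(y)v(y)^2\preceq R$ and proves the claim.

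*Conclusion.* By (4.4) and (4.5), $R\preceq n^{-1}+(R/n)^{1/2}$. Hence $R\preceq n^{-1}$, $\theta\preceq n^{-1/2}$ and $\Lambda\preceq n^{-1}$.

For $t$ in a good bin and $k=nF_n(t)$, we have $A_\beta(t)-t=\alpha_k^0-t+v(\alpha_k^0)\preceq\{nf(t)\}^{-1/2}$. For other $t$, the same bound follows from (4.1), because $nf(t)\le n^{2\eta}$. The bound by one is (4.1) itself.

Finally, $\log(1/p_k)\preceq1$ follows from (4.4) for bad $k$. For good $k$, it follows from (4.3), since $-v'<1$ and $R_k\le nR$. ∎

**Proposition 4.2.** *Under Conditions 2.1 and 2.2, with $\delta=n^{-2/3}$,*

$$
n^{-1}\nabla\mathrm{pl}(\beta)=P_nS-\mathcal Ib+O_\prec(\delta), \tag{4.6}
$$

*and, uniformly over $t$ such that $f(t)\ge\delta$,*

$$
f(t)\{A_\beta(t)-t-P_nT\Gamma_t-q(t)^\top b\}\prec\delta. \tag{4.7}
$$

*Proof.* *Interior and strip.* Call $k$ *interior* if $f(Y_k)\ge4\delta$. By (2.5), there are $O_\prec(n\delta)$ other indices. For every $k$, equation (2.3) and Proposition 4.1 give

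$$
\nu_k\{W(\cdot-\beta^\top X_k)\}\prec1. \tag{4.8}
$$

With high probability, interior indices satisfy $1<k<n$. For these, Proposition 4.1 gives

$$
d_k:=\max(|\alpha_{k-1}-Y_k|,|\alpha_k-Y_k|)\prec\{nf(Y_k)\}^{-1/2}\le n^{-1/6}.
$$

By (2.4), $f$ stays within a factor two of $f(Y_k)$ on $[Y_k-d_k,Y_k+d_k]$. With sums over interior indices, and uniformly in $t\in\mathbb R$,

$$
\sum d_k^2\prec1,\qquad \sum\mathbf 1\{|Y_k-t|\le d_k\}\prec n^{1/2},\qquad \sum d_k\mathbf 1\{|Y_k-t|\le d_k\}\prec1. \tag{4.9}
$$

The first bound follows from (2.5) and Markov's inequality, since $E[\mathbf 1\{f(Y)\ge4\delta\}/f(Y)]=\operatorname{Leb}\{f\ge4\delta\}$. It implies $\sum d_k\prec n^{1/2}$. In the other two sums, a non-zero term has $d_k\prec\{nf(t)\}^{-1/2}$, and by Lemma A.1 there are $O_\prec(\{nf(t)\}^{1/2})$ such terms.

Let $z_\beta(x,y)$ be one of $\psi$, $\psi'$, $x\psi'$, $xx^\top\psi'$, with $\psi$ and $\psi'$ evaluated at $y-\beta^\top x$. Then

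$$
\sup_t\big|\hat P(z_\beta\mathbf 1\{y\le t\})-P(z_{\beta_0}\mathbf 1\{y\le t\})\big|\prec n^{-1/2},\qquad \sup_t|\hat f(t)-f(t)|\prec n^{-1/2}. \tag{4.10}
$$

Indeed, (4.8) and (4.9) allow us to replace $(\hat P,\beta)$ by $(P_n,\beta_0)$, and Lemma A.1 allows us to replace $P_n$ by $P$. The second bound is the case $z=\psi$, by (2.10).

*Test functions.* We treat two choices of a triple $(a,u,j)$ at once:

1. $a$ is a coordinate vector, $u=a^\top q$ and $j=0$;
2. $a=0$, $u=-f(t)\Gamma_t$ and $j=\mathbf 1_{(-\infty,t]}$.

In both cases $u'+j$ is continuous, and $(fu')'=mu-a^\top\mu$ away from $t$. By Lemma 2.3, $u$ and its first three derivatives are tame, uniformly in $t$. Put

$$
\phi_\beta(x,y)=\{a^\top x-u(y)\}\psi(y-\beta^\top x)+u'(y)+j(y).
$$

Let $\chi$ be a smooth increasing function equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$, and put $\chi_\delta=\chi(f/\delta)$. Its derivative is $O_\prec(1)$, since $f'/f$ is tame. Define $\tilde\phi_\beta$ like $\phi_\beta$, with $\chi_\delta u$ in place of $u$. By (2.9),

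$$
\hat P\tilde\phi_\beta=n^{-1}a^\top\nabla\mathrm{pl}(\beta)+\hat Pj. \tag{4.11}
$$

For indices in the strip, both $\nu_k\tilde\phi_\beta(X_k,\cdot)$ and $\phi_{\beta_0}(X_k,Y_k)$ are $O_\prec(1)$, the former by (4.8). They contribute $O_\prec(\delta)$ to the averages.

For interior $k$, we have $\chi_\delta=1$ within distance $d_k$ of $Y_k$. Put $\Delta_k=\int y\,\nu_k(dy)-Y_k$. Taylor's formula gives

$$
\begin{aligned}
\nu_k\tilde\phi_\beta(X_k,\cdot)={}&\phi_{\beta_0}(X_k,Y_k)+D_k\Delta_k-\{a^\top X_k-u(Y_k)\}\psi'(e_k)X_k^\top b\\
&+O_\prec\big(d_k^2+|b|^2+d_k\mathbf 1\{|Y_k-t|\le d_k\}\big),
\end{aligned}
$$

where $D_k$ is the left derivative of $\phi_{\beta_0}(X_k,\cdot)$ at $Y_k$. The last term accounts for the kink at $t$ in case 2. By (4.9), the remainders contribute $O_\prec(n^{-1})$ to the average.

*The terms $D_k\Delta_k$.* Let $Z_1,Z_2,Z_3$ be $\psi(e)$, $\psi'(e)$, $X\psi'(e)$ minus their conditional expectations given $Y$. The differential equation for $u$ says precisely that

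$$
D_k=-u'(Y_k)Z_{1k}-u(Y_k)Z_{2k}+a^\top Z_{3k}.
$$

Inserting the factor $\chi_{4\delta}(Y_k)$ changes $\sum D_k\Delta_k$ by $O_\prec(n\delta)$. The sum then splits into sums of the form treated in Lemma A.2, with coefficients

$$
c_k=\chi_{4\delta}(Y_k)\,\sigma(Y_k)\,\Delta_k,\qquad \sigma\in\{u',u,1\}.
$$

The function $\chi_{4\delta}\sigma$ has supremum and total variation $O_\prec(1)$. Indeed, it vanishes off a set of length $O_\prec(1)$, its derivative is $O_\prec(1)$, and it has at most one jump.

The sequence $(\Delta_k)_{1<k<n}$ is the difference of two increasing sequences, both $O_\prec(1)$ by (2.6) and (4.1). So $(c_k)$ has maximum and total variation $O_\prec(1)$, while $\sum|c_k|\prec\sum d_k\prec n^{1/2}$. Lemma A.2 gives $\sum D_k\Delta_k\prec n^{1/3}=n\delta$.

*The terms in $b$.* The average of $\{a^\top X_k-u(Y_k)\}\psi'(e_k)X_k$ differs from its population version by $O_\prec(n^{-1/2})$. To see this uniformly in $t$, insert $\chi_{4\delta}$ in both at a cost of $O_\prec(\delta)$, integrate by parts and apply Lemma A.1. Equation (4.11) now becomes

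$$
n^{-1}a^\top\nabla\mathrm{pl}(\beta)+\hat Pj=P_n\phi_{\beta_0}-E[\{a^\top X-u(Y)\}\psi'(e)X^\top]\,b+O_\prec(\delta).
$$

In case 1, this is (4.6). In case 2, it reads

$$
F_n(t)-\hat F(t)=f(t)\{P_nT\Gamma_t+q(t)^\top b\}+O_\prec(\delta).
$$

By (2.10), the left side is the integral of $\hat f$ from $t$ to $A_\beta(t)$. Let $f(t)\ge\delta$ and $s=A_\beta(t)-t$. By (2.4) and (4.10), the integral equals $f(t)s+O_\prec\{f(t)s^2+n^{-1/2}|s|\}$. The error is $O_\prec(\delta)$ by Proposition 4.1, which proves (4.7). ∎

Ordinal regression software obtains standard errors by inverting the observed information matrix of (1.2), whose dimension is $n-1+d$. The block of the inverse that belongs to $\beta$ is $(n\hat{\mathcal I})^{-1}$, where $\hat{\mathcal I}=-n^{-1}\nabla^2\mathrm{pl}(\hat\beta)$. The next result justifies this practice. Its first part is a profile likelihood expansion of the kind studied by Murphy and van der Vaart [14].

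**Proposition 4.3.** *Under Conditions 2.1 and 2.2,*

$$
2\{\mathrm{pl}(\hat\beta)-\mathrm{pl}(\beta_0)\}\rightsquigarrow\chi^2_d,\qquad \hat{\mathcal I}\xrightarrow{p}\mathcal I.
$$

*Proof.* Integrating (4.6) gives $\mathrm{pl}(\beta)-\mathrm{pl}(\beta_0)=nb^\top P_nS-nb^\top\mathcal Ib/2+O_\prec(n^{-1/6})$. The first claim follows from Proposition 3.1.

For the second, fix $a\in\mathbb R^d$ and take $\beta=\hat\beta$. Minimizing (2.7) over $u$ yields

$$
a^\top\hat{\mathcal I}a=\min_v\hat P\big[v'(y)^2+\psi'(y-\hat\beta^\top x)\{v(y)-a^\top x\}^2\big].
$$

Choose $v=\chi_\delta a^\top q$. By (4.8), (4.9), the law of large numbers and (2.11), we get $a^\top\hat{\mathcal I}a\le a^\top\mathcal Ia+o_p(1)$.

For the reverse inequality, let $\hat Q_M(v)$ and $Q_M(v)$ be the criteria in the last display and in (2.11), with the integrals restricted to $|y|\le M$. On that interval, $f$ and $m$ are bounded away from zero, so $\int_{-M}^M(v^2+v'^2)\le C_M\{1+Q_M(v)\}$. Integration by parts and (4.10) give, uniformly in $v$,

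$$
|\hat Q_M(v)-Q_M(v)|\le o_p(1)\{1+Q_M(v)\}.
$$

Hence $a^\top\hat{\mathcal I}a\ge\min Q_M-o_p(1)$.

As $M\to\infty$, a subsequence of the minimizers of $Q_M$ converges weakly in the Sobolev space $H^1$ on every compact interval. By lower semicontinuity, the limit belongs to $\mathcal H$ and its criterion in (2.11) is at most $\lim_M\min Q_M$. So $\lim_M\min Q_M\ge a^\top\mathcal Ia$. ∎

## 5. Examples

**Example 5.1 (Logit and probit links).** For the logistic distribution, $V'(t)=\tanh(t/2)$, so $V''>0$ and the first three derivatives are bounded. For the normal distribution, $W(t)=1+t^2/2$, $V'(t)=t$ and $V''=1$. Condition 2.1 holds in both cases. The results thus cover the proportional odds model and the model of Box and Cox [7] with an unspecified transformation. The covariates may be, for instance, Gaussian or log-normal.

**Example 5.2 (Extreme-value links).** For the complementary log-log link, $V(t)=W(t)=\exp(t)-t$. Since $\exp(t)\le2W(t)$, Condition 2.1 holds. The log-log link follows by reflection.

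**Example 5.3 (The exponent of the weight).** Let $\beta_0=0$. Then $f=g$, $q=EX$ and $\mathcal I=E\psi'(e)\operatorname{cov}(X)$. Substitution in the defining relation shows that

$$
\Gamma_s(t)=\frac{G(s\wedge t)\{1-G(s\vee t)\}}{g(s)g(t)}.
$$

So $\mathbb G=\mathbb B(G)/g$ for a standard Brownian bridge $\mathbb B$. For the logit link, $g=G(1-G)$, and $f^{1/2}\mathbb G$ is a standardized Brownian bridge. Its paths are unbounded by the law of the iterated logarithm. Proposition 3.1 is therefore false for $\gamma\le1/2$.

**Example 5.4 (Cases not covered).** The Cauchy density is not log-concave. Both the concavity of (1.2) and the argument for (4.1) are lost, and nothing is claimed for that link. The Laplace density violates the smoothness in Condition 2.1, and responses with ties fall outside model (1.1) as stated. No attempt has been made to find the smallest number of moments that could replace Condition 2.2.

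## Appendix: Sums over intervals of responses

Let $Z$ be a real function of $(X,Y)$ with all moments finite, and let $Z_k$ be its value at $(X_k,Y_k)$.

**Lemma A.1.** *Uniformly over intervals $J$,*

$$
(P_n-P)(Z\mathbf 1\{Y\in J\})\prec\{F(J)/n\}^{1/2}+n^{-1}.
$$

*In particular, $F_n(J)\prec F(J)+n^{-1}$ and $F(J)\prec F_n(J)+n^{-1}$.*

*Proof.* We may assume $Z\ge0$. Replacing $Z$ by $\min(Z,n^\varepsilon)$ changes expectations by $O(n^{-1})$ and, with high probability, changes no $Z_k$.

Consider the $O(n^2)$ intervals with endpoints among the $F^{-1}(i/n)$. By Bernstein's inequality and a union bound, with high probability their deviations are all at most $Cn^\varepsilon[\{F(J)\log n/n\}^{1/2}+\log n/n]$.

Any interval lies between two such intervals, the smaller possibly empty, whose $F$-masses differ by at most $2/n$. This proves the first claim. The others follow on taking $Z=1$. ∎

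**Lemma A.2.** *If $E[Z\mid Y]=0$, then uniformly over all real sequences $c_1,\dots,c_n$,*

$$
\sum_{k=1}^nc_kZ_k\prec n^{1/3}\Big(\max_k|c_k|+\sum_{k<n}|c_{k+1}-c_k|\Big)+n^{-1/6}\sum_{k=1}^n|c_k|.
$$

*Proof.* Split the indices into consecutive blocks of length $M=\lceil n^{1/3}\rceil$. Since $\max_k|Z_k|\prec1$, an incomplete last block contributes $O_\prec(M\max_k|c_k|)$.

In each complete block, replace $c_k$ by its block average. The total error is $O_\prec(M\sum|c_{k+1}-c_k|)$.

A block consists of the observations with responses in an interval $J$ such that $F_n(J)=M/n$. As $P(Z\mathbf 1\{Y\in J\})=0$ for every interval, Lemma A.1 shows that all block sums of the $Z_k$ are $O_\prec(M^{1/2})$. The absolute block averages add up to at most $M^{-1}\sum|c_k|$, which gives the last term. ∎
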